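\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand\bC{\mathbb C}
\newcommand\bZ{\mathbb Z}
\newcommand\sA{\mathcal A}
\newcommand\sK{\mathcal K}
\newcommand\sO{\mathcal O}
\newcommand\sU{\mathcal U}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\rat{\dashrightarrow}

\title[Birational maps of hyperk\"ahler manifolds]{Higher dynamical degrees of birational maps of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give conditions under which a birational self-map of a hyperk\"ahler manifold is algebraically stable in every codimension and cohomologically hyperbolic. We then determine all the dynamical degrees of a product of two Beauville involutions on the Hilbert scheme of $n$ points of a K3 surface. The first degree does not depend on $n$, and the logarithm of the largest one is asymptotic to an explicit multiple of $n^{3/4}$.
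\end{abstract}
\maketitle

\section{Introduction}

In this paper a \emph{hyperk\"ahler manifold} is a simply connected complex projective manifold $X$ whose holomorphic $2$-forms are the multiples of a symplectic form $\sigma$. We write $\dim X=2n$.

Oguiso \cite{Og09} proved that the dynamical degrees of an automorphism of $X$ satisfy $d_k=d_{2n-k}=d_1^k$ for $k\le n$. So they are algebraic integers, and the entropy is $n\log d_1$. If $d_1>1$, they increase strictly up to the middle dimension, as Sibony had asked.

Our subject is the same problem for a \emph{birational} map $f:X\rat X$. Such a map is an isomorphism in codimension one, so $d_1(f)$ can still be read off from $H^2$. Much is known about this number (see \cite{LB19,BMS26,DOORV26}). The other degrees are harder, because $f^*$ need not respect cup products or iteration. On other varieties, dynamical degrees of birational maps can even be transcendental \cite{BDJK24}.

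By a \emph{flop} we mean a birational map $\phi:X\rat X'$ of hyperk\"ahler manifolds, together with birational morphisms $\pi:X\to Y$ and $\pi':X'\to Y$ to a normal projective variety such that $\pi=\pi'\phi$. We call it \emph{tame} if, at each $x'\in X'$ where $\phi^{-1}$ is undefined, the total transform of $x'$ has smaller dimension than $\pi^{-1}(\pi'(x'))$. Mukai flops and stratified Mukai flops are tame. In dimension four, every flop with $\pi$ small is tame, by \cite{WW03}.

Consider a factorization into flops
$$f=\phi_r\cdots\phi_1,\qquad \phi_j:X_{j-1}\rat X_j\ \text{ over }Y_j,\qquad X_0=X_r=X,$$
with indices extended periodically. We call it \emph{amplified} if there are real classes $L_j\in N^1(Y_j)$, with $L_{j+r}=L_j$, such that each
$$D_j:=\pi_{j+1}^*L_{j+1}-\pi_j'^*L_j\in N^1(X_j)$$
is nef, big, and positive on the curves contracted by $\pi_j'$. Every automorphism with $d_1>1$ has such a factorization: take $Y_1=X$, and let $L_1$ be the difference of the two nef eigenclasses.

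\begin{theorem}\label{main}
Let $f$ be a birational self-map of a hyperk\"ahler manifold $X$ of dimension $2n$, with an amplified factorization.

{\rm (1)} We have $d_{2n-k}(f)=d_k(f)$ and
$$1=d_0(f)<d_1(f)<\dots<d_n(f).$$
In particular $f$ is cohomologically hyperbolic.

{\rm (2)} If the flops are tame, then on the whole of $H^*(X,\bZ)$ we have
$$(f^m)^*=(f^*)^m=(\phi_1^*\cdots\phi_r^*)^m\qquad(m\ge1).$$
Hence $d_k(f)$ is the spectral radius of $f^*|H^{k,k}(X)$, and it is an algebraic integer for every $k$.
\end{theorem}

Nothing is assumed about the deformation type. Amplification is a numerical condition, and it follows from linear independence of the flopped curves. Identify $N^1(X_j)$ with $N^1(X)$ through $\phi_j\cdots\phi_1$ for $j\le r$, and let $R_j\subset N_1(X)$ be the annihilator of $N^1(Y_j)$. If $d_1(f)>1$, let $\Pi\subset N^1(X)$ be the plane spanned by the eigenvectors with eigenvalues $d_1(f)^{\pm1}$.

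\begin{corollary}\label{cor}
Suppose that $d_1(f)>1$, that $\Pi$ meets the ample cone of each of $X_1,\dots,X_r$, and that the map
$$R_1\oplus\dots\oplus R_r\longrightarrow N_1(X)/(f_*-1)N_1(X)$$
is injective. Then the factorization is amplified, and Theorem \ref{main} applies.
\end{corollary}

Our second result shows how far the degrees can be from Oguiso's formula. Fix $n\ge2$ and $t\ge2$. Let $S$ be a K3 surface whose N\'eron--Severi group has a basis of ample classes $H_1,H_2$ with
$$H_1^2=H_2^2=2n,\qquad H_1\cdot H_2=2n+t.$$
A general $\xi\in S^{[n]}$ lies on a pencil of curves in $|H_i|$. Sending $\xi$ to the remaining $n$ base points defines Beauville's birational involution $\iota_i$ of $S^{[n]}$ \cite{Be83}. We study $f=\iota_2\iota_1$. For $n=2$ and $t=4$ this is the automorphism in \cite[Example 2]{Og09}; see also \cite[4.4]{OG05}. Such products on $S^{[3]}$ were used for potential density in \cite{AL24}.

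Put $\nu_\ell=t\ell^2-2$. Let $\mathsf S_\ell$ denote the exterior algebra if $\ell$ is odd and the symmetric algebra if $\ell$ is even. Take two-dimensional vector spaces $E_1,\dots,E_N$ with direct sum $E$, and set
\begin{align*}
\sA_N&=\bigotimes_{1\le i<j\le N}\mathsf S_{j-i}\bigl(E_i\otimes E_j^*\otimes\bC^{\nu_{j-i}}\bigr),\\
\Phi_k(N)&=\dim\bigl(\sA_N\otimes E^{\otimes k}\otimes E^{*\otimes k}\bigr)^{GL(E_1)\times\dots\times GL(E_N)}.
\end{align*}

\begin{theorem}\label{ex}
{\rm (1)} The map $f=\iota_2\iota_1$ is an amplified product of two tame flops.

{\rm (2)} For $0\le k\le n$ we have
$$d_k(f)=d_{2n-k}(f)=\delta_k(t):=\lim_{m\to\infty}\Phi_k(2m)^{1/m}.$$
In particular $d_k(f)$ is independent of $n\ge k$. The first degree is $\delta_1(t)=\mu^2$, where $\mu>1$ and $\mu+\mu^{-1}=t+2$.

{\rm (3)} As $k\to\infty$,
$$\log\delta_k(t)\sim\frac{8\pi}{3}\Bigl(\frac t4\Bigr)^{1/4}k^{3/4}.$$
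\end{theorem}

For $t=4$ we obtain, in every even dimension $2n\ge4$, a birational map with
$$d_1=17+12\sqrt2,\qquad \log d_n\sim\tfrac{8\pi}3\,n^{3/4}.$$
By \cite{DS05} its topological entropy is $O(n^{3/4})$. An automorphism with the same $d_1$ would have entropy linear in $n$.

We know of no earlier determination of all the degrees of a birational map of a hyperk\"ahler manifold for which Oguiso's formula fails. The closest result is Amerik's proof of stability for Voisin's non-invertible map on the variety of lines of a cubic fourfold \cite{Am09}.

Some of our tools have precedents. Amplified endomorphisms were introduced in \cite{KR17}. The link between such positivity and cohomological hyperbolicity was developed by Xie \cite{Xi24,Xi25}, and Theorem \ref{main}(1) is in that spirit. The correspondences in Section 4 belong to Markman's Brill--Noether duality \cite{Ma01}, and we push forward tautological classes along them in the manner of \cite{Ne18}. The new idea behind Theorem \ref{main}(2) is that amplification makes an orbit segment finite over its end points, while the symplectic form bounds the dimension of the set of end points.

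We do not settle the case of an arbitrary birational map.

\begin{question}
Let $f$ be any birational self-map of a hyperk\"ahler manifold with $d_1(f)>1$. Is $f$ cohomologically hyperbolic? Are all the $d_k(f)$ algebraic?
\end{question}

\section{Dynamical degrees of birational maps - some known results}

A birational map $f:X\rat X$ acts on cohomology through the class of its graph. For an ample class $A$, put $\deg_k(f)=\int_Xf^*(A^k)A^{2n-k}$. By \cite{DS05},
$$d_k(f)=\lim_{m\to\infty}\deg_k(f^m)^{1/m}=\lim_{m\to\infty}\|(f^m)^*|H^{k,k}(X)\|^{1/m},$$
and the topological entropy is at most $\max_k\log d_k(f)$. The map is \emph{cohomologically hyperbolic} if one $d_k(f)$ is larger than all the others.

We have $f^*\sigma=c\sigma$, and $|c|=1$ because $f$ preserves $\int(\sigma\bar\sigma)^n$. By the projection formula, $(f^m)^*$ commutes with multiplication by $\sigma\bar\sigma$. For $k\le n$, multiplication by $(\sigma\bar\sigma)^{n-k}$ is an isomorphism $H^{k,k}\to H^{2n-k,2n-k}$. Therefore
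\begin{equation}\label{sym}
d_{2n-k}(f)=d_k(f).
\end{equation}

Let $\phi:X\rat X'$ be a birational map of hyperk\"ahler manifolds. Where $\phi$ or $\phi^{-1}$ is defined it is \'etale, since it preserves the symplectic form up to a scalar. So it is an open immersion there.

The map $\phi$ identifies $CH_0(X)$ with $CH_0(X')$, compatibly with composition. Write $x\sim x'$ if two points have the same class. This holds for every point $(x,x')$ of the graph. It also holds for two points in one fibre of a birational morphism $X\to Y$ with $Y$ normal and projective. Indeed $Y$ has canonical singularities, so the fibres are rationally chain connected \cite{HM07}.

\begin{lemma}\label{iso}
A constructible subset of $X\times X'$ consisting of pairs with $x\sim x'$ has dimension at most $2n$.
\end{lemma}
\begin{proof}
We may assume that the subset is irreducible. Let $R$ be a smooth common resolution of $X$ and $X'$. Choose a smooth variety $T$ dominating the subset, such that the two projections lift to morphisms $a,b:T\to R$. The points $a(\tau)$ and $b(\tau)$ are rationally equivalent for every $\tau\in T$. By Mumford's theorem (\cite{Mu68}, \cite[Chapter 10]{Vo03}), $a$ and $b$ then have the same pull-back on holomorphic $2$-forms. So the subset is isotropic for a symplectic form on $X\times X'$.
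\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

Let $\Gamma_j$ be the graph of $\phi_j$. Define the space of \emph{chains}
$$W_{a,b}=\{(x_a,\dots,x_b)\in X_a\times\dots\times X_b\mid (x_{j-1},x_j)\in\Gamma_j\text{ for }a<j\le b\}.$$
On a chain we have $\pi_j(x_{j-1})=\pi_j'(x_j)$. So the following sum telescopes on $W_{i,j-1}$, where we omit pull-backs from the notation:
\begin{equation}\label{tel}
D_i+\dots+D_{j-1}=L_j-L_i.
\end{equation}

\begin{lemma}\label{fin}
For $i<j$, the morphism $W_{i,j-1}\to Y_i\times Y_j$ given by $(\pi_i'(x_i),\pi_j(x_{j-1}))$ is finite.
\end{lemma}
\begin{proof}
Suppose that an irreducible curve $C$ lies in a fibre. By (\ref{tel}), the nef classes $D_i,\dots,D_{j-1}$ all have degree zero on $C$. The point $\pi_i'(x_i)$ is constant on $C$, and $D_i$ is positive on the curves contracted by $\pi_i'$. So $x_i$ is constant on $C$. Then $\pi_{i+1}'(x_{i+1})=\pi_{i+1}(x_i)$ is constant, and we can repeat the argument. Thus all coordinates are constant on $C$, which is absurd.
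\end{proof}

Say that step $j$ of a chain is \emph{degenerate} if $\phi_j^{-1}$ is undefined at $x_j$. At any other step, each of $x_{j-1},x_j$ determines the other.

\begin{lemma}\label{small}
If the flops are tame, the chains in $W_{0,N}$ with a degenerate step form a set of dimension less than $2n$.
\end{lemma}
\begin{proof}
Let $Z$ be an irreducible locally closed set of chains whose first degenerate step is $i$ and whose last is $j$. Such a chain is determined by $(x_{i-1},\dots,x_j)$. If $i=j$, then $Z$ injects into a proper closed subset of $\Gamma_i$, and we are done.

Suppose $i<j$, and let $Z'$ be the image of $Z$ in $Y_i\times Y_j$. After shrinking $Z$, we may assume that
$$u=\dim\pi_i^{-1}(y_i),\qquad u'=\dim\pi_j'^{-1}(y_j)$$
are constant for $(y_i,y_j)\in Z'$.

Fix a point of $Z'$. By Lemma \ref{fin} there are finitely many choices of $(x_i,\dots,x_{j-1})$ above it. For each choice, $x_{i-1}$ lies in the total transform of $x_i$, which has dimension less than $u$ by tameness. The point $x_j$ lies in a set of dimension $u'$. Hence
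$$\dim Z<\dim Z'+u+u'.$$

The right side is the dimension of the full preimage of $Z'$ in $X_{i-1}\times X_j$. For any $(x,x')$ in this preimage there is a chain in $Z$ with the same image in $Z'$, and then $x\sim x_{i-1}\sim x_j\sim x'$. So the right side is at most $2n$, by Lemma \ref{iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The composite of the correspondences $\Gamma_1,\dots,\Gamma_N$ is the push-forward to $X_0\times X_N$ of the intersection product of their pull-backs to $X_0\times\dots\times X_N$. This product is supported on $W_{0,N}$, which has expected dimension $2n$.

The chains with no degenerate step form a copy of a dense open subset of $X_0$, and the intersection is transverse there. By Lemma \ref{small}, $W_{0,N}$ is therefore irreducible, and the product is $[W_{0,N}]$. Its push-forward is the graph of $\phi_N\cdots\phi_1$. Taking $N=r$ and $N=mr$ gives the formula.

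It follows that $d_k(f)$ is the absolute value of an eigenvalue of an integer matrix. So it is an algebraic integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Fix $1\le k\le n$, an ample class $A$, and a K\"ahler form $\omega$ in $A$. Work on a resolution of the component of $W_{0,mr}$ that dominates $X_0$. Let $A_j$ and $\omega_j$ be the pull-backs of $A$ and $\omega$ from $X_{jr}=X$. Put
$$a_j=\int A_jA_0^{2n-k}A_m^{k-1}\qquad(0\le j\le m).$$
Then $a_0=\deg_{k-1}(f^m)$ and $a_m=\deg_k(f^m)$. All constants below are positive and independent of $j$ and $m$.

Choose $\varepsilon$ and $C$ such that $D_0-\varepsilon A$ is big and $CA\pm\pi_r'^*L_r$ are ample. Intersecting (\ref{tel}) with $A_0^{2n-k}A_m^{k-1}$ gives
\begin{equation}\label{sum}
\varepsilon(a_0+\dots+a_{j-1})\le C(a_0+a_j).
\end{equation}

We claim that $a_j\ge ca_0$ for a constant $c$. We compare the integrands on the open set where all the projections are isomorphisms. The form $\omega_m^{k-1}$ is a sum of decomposable positive forms. So it suffices to bound from below the trace of $\omega_j$ with respect to $\omega_0$ on every tangent subspace $F$ of dimension $2n-k+1$.

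Since $\dim F>n$, the space $F$ is not isotropic. By compactness it contains $\omega_0$-unit vectors $v,w$ with $|\sigma(v,w)|\ge c_1$. The pull-backs of $\sigma$ from $X_0$ and $X_{jr}$ differ by a scalar of modulus one. Hence $|\sigma(v,w)|\le c_2|v|_{\omega_j}|w|_{\omega_j}$, and the trace is at least $c_1/c_2$. This proves the claim.

Now (\ref{sum}) gives $a_j\ge c_3(a_0+\dots+a_{j-1})$. By induction, $a_m\ge c_3(1+c_3)^{m-1}a_0$. Therefore $d_k(f)\ge(1+c_3)d_{k-1}(f)$. The symmetry is (\ref{sym}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $1\le j\le r$, choose $D_j\in\Pi$ ample on $X_j$. As $f^*-1$ is invertible on $\Pi$, there is a class $l$ with $(f^*-1)l=D_1+\dots+D_r$. We may add any invariant class to $l$.

The injectivity hypothesis says that the invariant classes surject onto $\bigoplus R_j^*$. So we can arrange that
$$l_j=l+D_1+\dots+D_{j-1}$$
vanishes on $R_j$ for every $j\le r$. Then $l_j$ comes from a class $L_j\in N^1(Y_j)$. The differences $l_{j+1}-l_j$ and $f^*l_1-l_r$ are the ample classes $D_j$, as required.
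\end{proof}

\section{An explicit example in every dimension}

We now prove Theorem \ref{ex}. Put $\Delta=H_2-H_1$, so that $\Delta^2=-2t$ and $\Delta\cdot H_1=t=-\Delta\cdot H_2$. For $C=jH_1+b\Delta$ and $c=C\cdot H_1$, we have
\begin{equation}\label{lat}
c=2nj+bt,\qquad C^2=2jc-2nj^2-2tb^2.
\end{equation}

\begin{lemma}
The surface $S$ exists for all $n,t\ge2$. Every curve in $|H_1|$ or $|H_2|$ is integral.
\end{lemma}
\begin{proof}
The lattice is even of signature $(1,1)$, so it is the N\'eron--Severi lattice of a K3 surface \cite[Corollary 2.9]{Mo84}. By (\ref{lat}), a nonzero class $C$ with $|C\cdot H_1|\le n$ has $C^2\le-4$. By symmetry the same holds for $H_2$.

Next suppose that $C=xH_1+yH_2$ has products of opposite signs with $H_1$ and $H_2$. Put $u=|x+y|$ and $w=|x-y|$. The assumption says that $(4n+t)u<tw$, so $w\ge u+2$ by parity. Hence
$$2C^2=(4n+t)u^2-tw^2\le tw(u-w)\le-4t.$$
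So $H_1$ and $H_2$ lie in the interior of one Weyl chamber, and we may take both to be ample.

A non-integral member of $|H_i|$ would have a component $C$ with $0<C\cdot H_i\le n$ and $C^2\ge-2$. We have excluded this.
\end{proof}

Let $X=S^{[n]}$. As usual, $NS(X)=NS(S)\oplus\bZ e$, where $2e$ is the exceptional divisor of the Hilbert--Chow morphism. For $M\in NS(S)$, let $M^{[n]}$ be the tautological bundle of rank $n$.

Fix $H\in\{H_1,H_2\}$, and put $h=H-e=c_1(H^{[n]})$ and $V=H^0(S,H)$. For $\xi\in X$, put $K_\xi=H^0(I_\xi(H))$ and $s(\xi)=h^1(I_\xi(H))$. Then $\dim V=n+2$ and $\dim K_\xi=s(\xi)+2$. Let
$$\tilde\Gamma=\{(\xi,U)\mid U\subset K_\xi\}\subset X\times\Gr(2,V)$$
be the zero scheme of the natural section of $U^*\otimes H^{[n]}$.

The base scheme $Z$ of any pencil $U$ has length $2n$. The ideal $(I_Z:I_\xi)$ defines a subscheme $\xi'\in X$, said to be \emph{linked} to $\xi$. Linkage is symmetric and works in families. The mapping cone construction of \cite{PS74} gives an exact triangle
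\begin{equation}\label{tri}
I_\xi(H)^\vee\otimes\det U\longrightarrow U\otimes\sO_S\longrightarrow I_{\xi'}(H),
\end{equation}
where $\vee$ is the derived dual. Taking cohomology, we get
\begin{equation}\label{seq}
0\to U\to K_{\xi'}\to H^1(I_\xi(H))^*\otimes\det U\to0.
\end{equation}
In particular $s(\xi')=s(\xi)$.

On the base of a family of links, write $\zeta=c_1(U^*)$. Write $M(\xi)$ for the pull-back of a class $M$ by the map $\xi$. Then
\begin{equation}\label{div}
M(\xi)+M(\xi')=(M\cdot H)\zeta\quad(M\in NS(S)),\qquad h(\xi')=h(\xi).
\end{equation}
The first identity holds because $[\xi]+[\xi']=c_2(U^*\otimes H)$. The second follows by taking $c_1$ of the direct image of (\ref{tri}).

\begin{lemma}\label{double}
Suppose $s=s(\xi)>0$. The set $T(\xi)\subset X$ of schemes obtained from $\xi$ by two links contains $\xi$ and has dimension greater than $2s$. It is the image of a smooth rational projective variety on which $h$ is trivial.
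\end{lemma}
\begin{proof}
Over $B=\Gr(2,K_\xi)$, the spaces $K_{\xi'}$ form a vector bundle $K'$ of rank $s+2$. By (\ref{seq}), $c_1(K'^*)=(s+1)\zeta$. The set $T(\xi)$ is the image of the Grassmann bundle $\rho:\Gr(2,K')\to B$ under the second link $\xi''$. The class $h$ is trivial on this bundle by (\ref{div}).

Let $\zeta'$ be the relative Pl\"ucker class, and put $\eta=\zeta'-\frac2{s+2}c_1(K'^*)$. The fibres of $\rho$ have dimension $2s$, so $\rho_*\eta^{2s}>0$. Also $\rho_*\eta^{2s+1}=0$, since it is a universal multiple of $c_1(K')$ that does not change when $K'$ is twisted by a line bundle. By (\ref{div}),
$$H(\xi'')=2n(\zeta'-\zeta)=2n\Bigl(\eta+\frac s{s+2}\zeta\Bigr).$$
So $\rho_*H(\xi'')^{2s+1}$ is a positive multiple of $\zeta$, and is nonzero. Thus $\dim T(\xi)>2s$.
\end{proof}

All points of $T(\xi)$ are rationally equivalent to $\xi$. Apply Lemma \ref{iso} to the pairs $(\xi,\xi'')$ with $s(\xi)=s>0$ and $\xi''\in T(\xi)$. We get
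$$\dim\{\xi\mid s(\xi)=s\}+2s<2n.$$
So the part of $\tilde\Gamma$ where $s>0$ has dimension less than $2n$. Every component of $\tilde\Gamma$ has dimension at least $2n$, and $\tilde\Gamma\to X$ is an isomorphism where $s=0$. Hence $\tilde\Gamma$ is integral of dimension $2n$.

It maps birationally onto the graph of the Beauville involution $\iota$. This map is finite, because $\zeta$ is pulled back from $X\times X$ by (\ref{div}). Where $s=0$ we have $\zeta=h$, so (\ref{div}) gives
\begin{equation}\label{refl}
\iota^*x=q(x,h)h-x\qquad(x\in NS(X)),
\end{equation}
with $q$ the Beauville--Bogomolov form. Put $h_i=H_i-e$. Since $q(h_i,h_i)=2$ and $q(h_1,h_2)=t+2$, we obtain the stated value of $d_1(f)$.

\begin{lemma}\label{nef}
The class $h$ is nef and big. A class $G\in NS(S)$ with $G\cdot H=0$ has degree zero on every curve on which $h$ has degree zero.
\end{lemma}
\begin{proof}
We may assume $H=H_1$. By \cite[Theorem 12.1]{BM14}, the nef cone is a chamber for a locally finite set of walls in the positive cone. These walls are orthogonal to the algebraic Mukai vectors $a$ with $a^2\ge-2$ and $0\le(a,v)\le n-1$, where $v=(1,0,1-n)$.

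Write $a=(\rho_0,-C,m-\rho_0(n-1))$. The wall of $a$ is $\{M-xe\mid C\cdot M=xm\}$, with $(C,m)\ne0$. The bound on $(a,v)=2\rho_0(n-1)-m$ shows that $\rho_0$ maximizes $2\rho m-2(n-1)\rho^2$ over $\rho\in\bZ$. So $a^2\ge-2$ implies
\begin{equation}\label{wall}
C^2\ge2\rho m-2(n-1)\rho^2-2\qquad\text{for all }\rho\in\bZ.
\end{equation}
We may change the signs of $C$ and $m$ so that $m\ge0$.

Suppose that the wall contains $H-xe$ with $0<x\le1$. Then $c=C\cdot H=xm$, and $C^2\ge-2$ by (\ref{wall}). If $m=0$, then (\ref{lat}) forces $C=0$, which is excluded. So $c>0$, and (\ref{lat}) forces $j\ge1$. Taking $\rho=j$ in (\ref{wall}) gives
$$j(m-c)+j^2+tb^2\le1.$$
Thus $x=1$ and $C=H$.

The class $H-xe$ is ample for small $x>0$, and it meets no wall before $x=1$. So $h$ is nef. It is big because $q(h,h)>0$. The only possible wall through $h$ contains $G$, so $h\pm\varepsilon G$ are nef for small $\varepsilon$. The last assertion follows.
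\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}(1)]
By the base point free theorem, $h_i$ defines a birational contraction $\pi_i:X\to Y_i$. Since $\iota_i^*h_i=h_i$, the map $\pi_i'=\pi_i\iota_i$ is also a morphism. It differs from $\pi_i$ by an automorphism of $Y_i$. So $\iota_i$ is a flop.

Suppose $\iota_i$ is undefined at $\xi'$. Then $s=s(\xi')>0$, and the total transform of $\xi'$ has dimension at most $2s$. If $\xi$ is linked to $\xi'$, the fibre $\pi_i^{-1}(\pi_i'(\xi'))$ contains $T(\xi)$. By Lemma \ref{double} the flop is tame.

Now put
$$G_1=(2n+t)H_1-2nH_2,\qquad G_2=(2n+t)H_2-2nH_1.$$
Then $G_i\cdot H_i=0$. By Lemma \ref{nef} and the base point free theorem, $G_i=\pi_i^*L_i$ for some $L_i$. By (\ref{refl}), $\pi_i'^*L_i=-G_i$. Therefore
$$D_1=D_2=G_1+G_2=t(H_1+H_2).$$
This class is nef and big. It vanishes only on curves contracted by the Hilbert--Chow morphism. On such curves $h_i$ is positive, so they are not contracted by $\pi_i'$.
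\end{proof}

We turn to the computation of the degrees. Let $H_{(j)}$ be $H_1$ for odd $j$ and $H_2$ for even $j$. Let $\tilde W_N$ be the scheme of sequences
$$(\xi_0,U_1,\xi_1,\dots,U_N,\xi_N)$$
in which the pencil $U_j\subset H^0(H_{(j)})$ links $\xi_{j-1}$ to $\xi_j$.

This scheme is finite and generically an isomorphism over $W_{0,N}$, which is irreducible by Section 3. So, inductively, $\tilde W_j$ is integral, and it is the zero scheme of a regular section of $U_j^*\otimes H_{(j)}^{[n]}$ on $\tilde W_{j-1}\times\Gr(2,n+2)$. Let $p:\tilde W_N\to X$ be the projection to $\xi_0$.

Define line bundles by $\Lambda_0=\sO$ and $\Lambda_j=\det U_j^*\otimes\Lambda_{j-1}^{-1}$. Put $\sU_j=U_j\otimes\Lambda_{j-1}$. Let $z_{j1},z_{j2}$ be the Chern roots of $\sU_j^*$, and put $x_j=z_{j1}+z_{j2}$. Then
\begin{equation}\label{zeta}
\zeta_j:=c_1(U_j^*)=x_j+2(x_1+\dots+x_{j-1}).
\end{equation}

We also regard $z_{j1},z_{j2}$ as the weights of $E_j$. For a Laurent polynomial $\chi$ that is symmetric in each pair, let $\langle\chi\rangle$ be the multiplicity of the trivial representation in $\chi\cdot\sA_N$. We extend this linearly to coefficients in $H^*(X)$.

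Write $c_u$ for the Chern polynomial. Put $M_j=H_1-(j-1)\Delta$, and
$$B_j(u)=\begin{cases}c_u(M_j^{[n]})&(j\text{ odd}),\\ c_{-u}(M_j^{[n]})^{-1}&(j\text{ even}).\end{cases}$$

\begin{lemma}\label{push}
For a polynomial $P$ in the $z_{ja}$, symmetric in each pair,
$$p_*P=\Bigl\langle P\cdot\prod_{j,a}B_j(1/z_{ja})\Bigr\rangle.$$
\end{lemma}
\begin{proof}
Let $\sK_j(M)$ be the $K$-theory class with fibres $R\Gamma(S,I_{\xi_j}(M))\otimes\Lambda_j$. The triangle (\ref{tri}) and Serre duality give
$$\sK_j(M)=\chi(S,M-H_{(j)})\,\sU_j^*-\sK_{j-1}(2H_{(j)}-M)^\vee.$$
Apply this repeatedly, starting from $\sK_{j-1}(H_{(j)})$. The Euler characteristic at the $\ell$-th stage is $\chi(S,\pm\ell\Delta)=-\nu_\ell$. We obtain
\begin{equation}\label{K}
\sK_{j-1}(H_{(j)})=-\nu_1\sU_{j-1}^*+\nu_2\sU_{j-2}-\nu_3\sU_{j-3}^*+\dots+\mathcal R_j.
\end{equation}
Here $\mathcal R_j=\sK_0(M_j)$ for odd $j$, and $\mathcal R_j=-\sK_0(M_j)^\vee$ for even $j$. In both cases $c_u(\mathcal R_j)^{-1}=B_j(u)$.

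Now combine the Gysin formula for a Grassmann bundle with the Euler class of $U_j^*\otimes H_{(j)}^{[n]}$. They show that the push-forward of $P$ from $\tilde W_j$ to $\tilde W_{j-1}$ is the constant term in $z_{j1},z_{j2}$ of
$$\tfrac12(1-z_{j1}/z_{j2})(1-z_{j2}/z_{j1})\,P\prod_{a=1,2}c_{1/z_{ja}}\bigl(\sK_{j-1}(H_{(j)})\bigr)^{-1}.$$
By (\ref{K}), the last product equals $\prod_aB_j(1/z_{ja})$ times
$$\prod_{\substack{i<j\\ j-i\text{ odd}}}\prod_{a,b}(1+z_{ib}/z_{ja})^{\nu_{j-i}}\prod_{\substack{i<j\\ j-i\text{ even}}}\prod_{a,b}(1-z_{ib}/z_{ja})^{-\nu_{j-i}}.$$
The product of these expressions over all $j$ is the character of $\sA_N$. Push forward for $j=N,\dots,1$ in turn. Weyl's integration formula then gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}(2)]
Let $1\le k\le n$ and $N=2m$. For a class $y$ on $X$ we have $(f^m)^*y=p_*(y(\xi_N))$. Note that $\Phi_l(N)\le\Phi_k(N)$ for $l\le k$, since $E\otimes E^*$ contains the trivial representation.

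\emph{Upper bound.} Let $A$ be ample. By (\ref{div}) and (\ref{zeta}),
$$A(\xi_N)=A'(\xi_0)+\sum c_jx_j,$$
where $A'$ and the numbers $c_j$ are bounded by a polynomial in $N$. The coefficients of the $B_j$ are bounded in the same way.

Expand $(f^m)^*(A^k)$ by Lemma \ref{push}. It is a combination of polynomially many terms $\langle\chi\chi'\rangle$, with polynomially bounded coefficients. In each term $\chi$ is the character of a summand of $E^{\otimes l}$, and $\chi'$ is that of a summand of $E^{*\otimes l}$, for some $l\le k$. Each term therefore lies between $0$ and $\Phi_k(N)$. Thus
$$\deg_k(f^m)\le Cm^C\Phi_k(2m)$$
for a constant $C$ independent of $m$.

\emph{Lower bound.} The lattice $\Delta^\perp\subset H^2(S,\bZ)$ is indefinite of rank $21$, so it is spanned rationally by isotropic vectors. Choose $\alpha\in\Delta^\perp$ with $\alpha^2=0$ and $\beta:=\alpha\cdot H_1>0$.

Represent $\alpha$ by a smoothly embedded, connected, oriented real surface. Its normal bundle is trivial, so it has $k$ disjoint parallel copies $C_1,\dots,C_k$. Adding $n-k$ fixed distinct points off these copies gives a cycle $\Sigma=C_1\times\dots\times C_k$ in $X$.

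Let $\varepsilon_i$ be the orientation class of $C_i$, so that $\varepsilon_i^2=0$. On $\Sigma$, the class $\Delta$ vanishes, and $M_j^{[n]}$ splits into line bundles. Since $M_j\cdot\alpha=\beta$, we get $B_j(u)|_\Sigma=\prod_i(1+\beta\varepsilon_iu)$ for every $j$. Hence
$$\int_\Sigma\prod_{j,a}B_j(1/z_{ja})=\beta^k\Bigl(\sum_{j,a}z_{ja}^{-1}\Bigr)^k,$$
which is $\beta^k$ times the character of $E^{*\otimes k}$.

By (\ref{div}) and (\ref{zeta}),
$$\Delta(\xi_0)-\Delta(\xi_N)=t\sum_j\zeta_j=t\sum_j(2N-2j+1)x_j.$$
All these coefficients are at least $1$. So Lemma \ref{push} gives
$$\int_\Sigma(f^m)^*\bigl((-\Delta)^k\bigr)\ge\Phi_k(2m).$$

The two bounds show that $\Phi_k(2m)^{1/m}$ converges to $d_k(f)$. The case $k=0$ is trivial, and (\ref{sym}) gives the remaining degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}(3)]
For $\epsilon>0$, put
$$F_\ell(\epsilon)=\begin{cases}4\nu_\ell\log(1+e^{-\epsilon\ell})&(\ell\text{ odd}),\\-4\nu_\ell\log(1-e^{-\epsilon\ell})&(\ell\text{ even}),\end{cases}\qquad F=\sum_{\ell\ge1}F_\ell.$$
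Comparing the sums with integrals as $\epsilon\to0$, we find
$$\epsilon^3F(\epsilon)\to2t\int_0^\infty x^2\log\frac{1+e^{-x}}{1-e^{-x}}\,dx=\frac{t\pi^4}{12}=:\kappa,\qquad-\epsilon^4F'(\epsilon)\to3\kappa.$$
From now on take $\epsilon=(3\kappa/k)^{1/4}$. We must show that $\frac12\log\delta_k\sim4\kappa\epsilon^{-3}$, because
$$8\kappa\epsilon^{-3}=\frac{8\pi}3\Bigl(\frac t4\Bigr)^{1/4}k^{3/4}.$$

\emph{Upper bound.} Grade $\sA_N$ by giving degree $j-i$ to the generators in $E_i\otimes E_j^*\otimes\bC^{\nu_{j-i}}$. Let $\lambda\in\bC^*$ act on $E_j$ by $\lambda^j$. An invariant tensor has weight zero for this action, so it involves only the part of $\sA_N$ of degree at most $kN$. That part has dimension at most $e^{\epsilon kN+NF(\epsilon)}$. Hence
$$\Phi_k(N)\le(2N)^{2k}e^{\epsilon kN+NF(\epsilon)},$$
and $\frac12\log\delta_k\le\epsilon k+F(\epsilon)\sim4\kappa\epsilon^{-3}$.

\emph{Lower bound.} Let $(n_\ell)$ be a finitely supported sequence of non-negative integers with $n_2=0$, and with $n_\ell\le4\nu_\ell$ for odd $\ell$. Put $K=\sum n_\ell$ and $L=\sum\ell n_\ell$. Let $\mathsf S_\ell^{d}$ denote the part of degree $d$ of $\mathsf S_\ell$. We first prove that
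\begin{equation}\label{low}
\tfrac12\log\delta_{L+2K}\ge\sum_\ell\log\dim\mathsf S_\ell^{n_\ell}(\bC^{4\nu_\ell})-\log(2K+1).
\end{equation}

For large $N$, consider the summand
$$\mathcal M=\bigotimes_{i<j}\mathsf S_{j-i}^{n_{j-i}}(E_i\otimes E_j^*\otimes\bC^{\nu_{j-i}})$$
of $\sA_N$. It has degree $K$ in each $E_j$ and each $E_j^*$, except near $j=1$ and $j=N$. Tensoring with a suitable summand of $E^{\otimes L}\otimes E^{*\otimes L}$ makes all these degrees equal to $K$. Call the result $\mathcal M'$.

Each irreducible constituent of $\mathcal M'$ has the form
$$\bigotimes_j\Sym^{2s_j}E_j\otimes(\det E_j)^{-s_j},\qquad0\le s_j\le K.$$
It has dimension at most $(2K+1)^N$, it is self-dual, and it occurs in
$$\mathcal R=\bigotimes_j\Sym^KE_j\otimes\Sym^KE_j^*.$$
So $\mathcal M'\otimes\mathcal R$ has at least $\dim\mathcal M/(2K+1)^N$ independent invariants.

The space $\Sym^K(E_i\otimes E_{i+2}^*)$ contains $\Sym^KE_i\otimes\Sym^KE_{i+2}^*$. Thus $\mathcal R$ is a summand of
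$$E^{\otimes2K}\otimes E^{*\otimes2K}\otimes\bigotimes_{i\le N-2}\Sym^K(E_i\otimes E_{i+2}^*).$$
The factors of $\sA_N$ with $j-i=2$ were not used in $\mathcal M$. Therefore $\Phi_{L+2K}(N)\ge\dim\mathcal M/(2K+1)^N$. Letting $N\to\infty$ gives (\ref{low}).

Finally fix a small $\theta>0$. For $\theta\le\epsilon\ell\le\theta^{-1}$ take
$$n_\ell=\Bigl\lfloor\frac{4\nu_\ell}{e^{\epsilon\ell}-(-1)^\ell}\Bigr\rfloor,$$
and put $n_\ell=0$ otherwise. In this range, Stirling's formula gives
$$\log\dim\mathsf S_\ell^{n_\ell}(\bC^{4\nu_\ell})=\epsilon\ell n_\ell+F_\ell(\epsilon)+O_\theta(\log\epsilon^{-1}).$$

As $k\to\infty$ we have $K=O(\epsilon^{-3})$. The numbers $\epsilon^4L$ and $\epsilon^3\sum_{\theta\le\epsilon\ell\le1/\theta}F_\ell(\epsilon)$ converge to truncations of the integrals that gave $3\kappa$ and $\kappa$. The first limit is strictly less than $3\kappa$, so $L+2K\le k$ for large $k$. Apply (\ref{low}), using that $\delta_k$ increases with $k$, and then let $\theta\to0$. We obtain
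$$\liminf_{k\to\infty}\ \epsilon^3\cdot\tfrac12\log\delta_k\ge3\kappa+\kappa,$$
which completes the proof.
\end{proof}

\end{document}
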